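\documentclass[leqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}{\mathsf{T}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sss}{\mathbf{s}}

\begin{document}

\title{Contact Pairs on Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for regular contact pairs on simply connected principal circle bundles $(M^{6},B^{5},S^{1})$ with $b_{2}(M)\geq10$. There is a contact pair whose first Reeb field generates the action if and only if $W_{3}(B)=0$ and $b_{2}(M)$ is even; both conditions are already imposed by the tangent bundle of $B$. We also obtain contact pairs on $\#_{r}(S^{2}\times S^{4})\,\#_{r+1}(S^{3}\times S^{3})$ for all even $r\geq4$. For every type $(h,k)$ with $h,k\geq1$, every finitely presented group is the fundamental group of a closed manifold with a contact pair whose universal cover is not a product.
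\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of contact pairs on closed manifolds. Following Bande and Hadjar \cite{BH}, a \textit{contact pair} (C.P.) of type $(h,k)$ consists of two Pfaffian forms $\alpha$, $\eta$ in dimension $2h+2k+2$ such that
\[
d\alpha^{h+1}=0,\qquad d\eta^{k+1}=0,\qquad\alpha\wedge d\alpha^{h}\wedge\eta\wedge d\eta^{k}\neq0\ \text{ everywhere.}
\]
Locally, such a pair is a product of two contact forms.

For a single contact form the existence problem was settled by Borman, Eliashberg and Murphy \cite{BEM}. For pairs much less is known. A closed manifold with a C.P. of type $(h,0)$ fibers over the circle \cite{BH}. For $h,k\geq1$ the known closed examples come from products, locally homogeneous spaces, flat bundles, and torus bundles over symplectic pairs (cf. \cite{BH}, \cite{BK}). To our knowledge, the only simply connected ones are products. Under additional metric hypotheses nothing else can occur: the universal cover splits as soon as one characteristic foliation is Riemannian (cf. \cite{BlH}; see \cite{BC} for a recent result of this kind).

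We show that in general there is no splitting, and that on a large class of simply connected manifolds the only obstructions come from the tangent bundle. A C.P. on a principal circle bundle is called \textit{regular} if the Reeb field of $\alpha$ generates the action. Our main result (Theorem \ref{main}) is the following.

\smallskip

\textit{Let $(M^{6},B^{5},S^{1})$ be a principal bundle with $M$ closed and simply connected and $b_{2}(M)\geq10$. Then $M$ carries a regular \textup{C.P.} if and only if $TB$ is the sum of a trivial line bundle and two oriented plane bundles, and this holds if and only if $W_{3}(B)=0$ and $b_{2}(M)$ is even.}

\smallskip

Along the way we determine the closed simply connected $5$-manifolds with $b_{2}\geq11$ which carry a contact-symplectic pair in the sense of Bande \cite{Ba}. We also find C.P.'s on
\[
\#_{r}(S^{2}\times S^{4})\,\#_{r+1}(S^{3}\times S^{3}),\qquad r=4,6,8,\dots,
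\]
none of which is a product of two odd-dimensional manifolds. In arbitrary dimension we prove (Theorem \ref{groups}):

\smallskip

\textit{For all $h,k\geq1$, every finitely presented group is the fundamental group of a closed manifold with a \textup{C.P.} of type $(h,k)$ whose universal cover is not a product \textup{C.P.}}

\smallskip

The proofs rest on a surgery. Consider a flat surface bundle over a contact manifold, and suppose that the holonomy along a family of closed Reeb orbits pushes a curve of the fiber off itself. The curve then sweeps out tori, and transversally to these tori the structure is an ordinary contact form, which can be modified freely. In this way we kill loops of the base whose holonomy is trivial near the curve, even though it is non-trivial elsewhere in the fiber. That holonomy in turn kills the loops of the fiber.

Several ideas are borrowed. Flat bundles, sums along leaves and Boothby--Wang fibrations were used for pairs by Bande and Kotschick \cite{BK}. Making tori symplectic and killing relators by sums goes back to Gompf \cite{Go}. The topological pattern of our surgeries comes from the torus surgeries and knot surgeries of $4$-manifold theory (\cite{FPS}, \cite{FS1}, \cite{FS2}).

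\smallskip

Manifolds and forms are smooth, $S^{1}=\R/\Z$, and homology has integer coefficients unless others are indicated.

\section{Contact-symplectic pairs (C.S.P.)}

\begin{definition}[cf. \cite{Ba}]
A \textit{contact-symplectic pair} (C.S.P.) of type $(h,k)$ on a manifold of dimension $2h+2k+1$ is a pair $(\omega,\eta)$ formed by a closed $2$-form and a Pfaffian form such that
\[
\omega^{h+1}=0,\qquad d\eta^{k+1}=0,\qquad\omega^{h}\wedge\eta\wedge d\eta^{k}\neq0\ \text{ everywhere.}
\]
\end{definition}

We write the $2$-form first because it plays the role of $d\alpha$.

\begin{example}[cf. \cite{BK}]\label{susp}
Let $(N^{2k+1},\eta)$ be a contact manifold, $(\Sigma,\sigma)$ a surface with an area form, and $\rho$ an area preserving action of $\pi_{1}(N)$ on $\Sigma$. On the flat bundle $E=(\widetilde{N}\times\Sigma)/\pi_{1}(N)$, the form $\sigma$ induces a closed form $\omega$, and $(\omega,\eta)$ is a C.S.P. of type $(1,k)$. We call it the \textit{suspension} of $\rho$.
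\end{example}

The Reeb field $X_{\alpha}$ of a C.P. is the vector field with $\alpha(X_{\alpha})=1$ which lies in the kernels of $d\alpha$, $\eta$ and $d\eta$ (cf. \cite{BH}).

\begin{proposition}[cf. \cite{BK}]\label{BW}
A principal circle bundle $M\to B$ with Euler class $e$ carries a regular \textup{C.P.} of type $(h,k)$ if and only if $B$ carries a \textup{C.S.P.} $(\omega,\eta)$ of type $(h,k)$ with $[\omega]=e$ in $H^{2}(B;\R)$.
\end{proposition}

\begin{proof}
Given $(\omega,\eta)$, take for $\alpha$ a connection form with curvature $\omega$. Conversely, if $(\alpha,\eta)$ is regular, then $\alpha$ is a connection form, and $d\alpha$ and $\eta$ descend to a C.S.P. on $B$.
\end{proof}

\section{Surgery on pairs}

\subsection{Extension of contact forms}

By \cite[Theorem 1.1]{BEM}, an almost contact structure which is a contact structure near a closed set is homotopic, relative to that set, to a contact structure. We use this theorem in the following form.

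\begin{lemma}\label{ext}
Let $Y$ be a compact connected oriented manifold of dimension $2k+1$, and let $\zeta$ be a positive contact form on a compact submanifold $Y_{0}$ of codimension $0$ containing a collar of $\partial Y$. Then $\zeta$ extends to a contact form on $Y$ in each of the following cases:
\begin{enumerate}
\item the stable complex structure defined by $\zeta$ extends over $Y$;
\item $k=1$, $Y_{0}$ is a collar of $\partial Y$, and the Euler class of $\ker\zeta$ vanishes on $[\partial Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to extend the almost contact structure. In the first case this is possible because $SO(2k+1)/U(k)\to SO/U$ is $(2k+1)$-connected. In the second case, trivialize $TY$. The Gauss map $\partial Y\to S^{2}$ of $\ker\zeta$ has degree zero, so it extends over $Y$.
\end{proof}

\subsection{Blocks}

\begin{definition}
A \textit{block} of a C.P. $(\alpha,\eta)$, or of a C.S.P. $(\omega,\eta)$, is a submanifold $L\times V$ of codimension $0$, with $L$ closed and $V$ compact of dimension $2k+1$, on which $\alpha$ (resp. $\omega$) is pulled back from $L$ and
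\[
\eta=\zeta+\theta,
\]
where $\zeta$ is a contact form on $V$ and $\theta$ is a closed Pfaffian form on $L$.
\end{definition}

\begin{lemma}\label{replace}
Let $L\times V$ be a block, and let $(V',\zeta')$ be a compact contact manifold which coincides with $(V,\zeta)$ near the boundary. If we replace $L\times V$ by $L\times V'$ and $\zeta$ by $\zeta'$, we obtain a pair of the same type.
\end{lemma}

\begin{proof}
On $L\times V'$ we have $d\eta=d\zeta'$, so $d\eta^{k+1}=0$. The form $\alpha\wedge d\alpha^{h}$ (resp. $\omega^{h}$) is a volume form of $L$. Its product with $\theta$ is therefore zero, and its product with $\eta\wedge d\eta^{k}$ is a volume form.
\end{proof}

\subsection{Blocks in mapping tori}

Let $\lambda$ be an area preserving diffeomorphism of a surface $(P,\sigma)$, and let $P_{\lambda}$ be the quotient of $P\times\R$ by $(p,t+1)\sim(\lambda(p),t)$. If $(F,d\beta)$ is a compact exact symplectic manifold of dimension $2k$, then $(\sigma,dt+\beta)$ is a C.S.P. on $P_{\lambda}\times F$.

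\begin{lemma}\label{torus}
Suppose that $P$ contains an annulus $(-3c,3c)\times S^{1}$, with coordinates $(x,s)$ and $\sigma=dx\wedge ds$, such that $\lambda(x,s)=(x+c,s)$ for $|x|<2c$. Then $P_{\lambda}\times F$ contains a block $T^{2}\times(I\times F)$, where $I=[-c/2,c/2]$ and $T^{2}$ has area $c$.
\end{lemma}

\begin{proof}
Since $\lambda(u-c,s)=(u,s)$ for $u$ near $I$, the formula
\begin{equation}\label{iota}
\iota(s,t,u)=\big[(u-ct,s),\,t\big],\qquad0\leq t\leq1,
\end{equation}
defines a smooth embedding of $T^{2}\times I$ in $P_{\lambda}$. Put $t'=t-u/c\in S^{1}$. In the coordinates $(s,t',u)$ we have
\[
\omega=(du-c\,dt)\wedge ds=c\,ds\wedge dt',\qquad\eta=\Big(\frac{du}{c}+\beta\Big)+dt',
\]
and $du/c+\beta$ is a contact form on $I\times F$.
\end{proof}

\section{Topological obstructions}

A C.S.P. of type $(1,1)$ on a $5$-manifold $B$ gives a splitting
\begin{equation}\label{split}
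TB\cong\R\oplus\xi_{1}\oplus\xi_{2}
\end{equation}
into a trivial line bundle and two oriented plane bundles, namely $\xi_{1}=\ker\eta\cap\ker d\eta$ and $\xi_{2}=\ker\eta\cap\ker\omega$.

\begin{proposition}\label{obstr}
If a closed simply connected $5$-manifold $B$ admits a splitting \eqref{split}, then $W_{3}(B)=0$ and $b_{2}(B)$ is odd.
\end{proposition}

\begin{proof}
The sum of the Euler classes of $\xi_{1}$ and $\xi_{2}$ is an integral lift of $w_{2}(B)$, so $W_{3}(B)=0$.

The second assertion is Atiyah's vanishing theorem for the real semi-characteristic (\cite{At}, \cite{AD}), whose proof we recall. Choose a metric and identify forms with sections of the Clifford bundle. Let $\mathcal{D}$ be the composite of $d+d^{\ast}$ with left multiplication by the volume element. It is a skew-adjoint elliptic operator on even forms, with kernel of dimension $b_{0}+b_{2}+b_{4}$. Right multiplication by the area element of $\xi_{1}$ is an orthogonal complex structure $J$ commuting with the symbol of $\mathcal{D}$. The skew-adjoint operator $(\mathcal{D}+J\mathcal{D}J^{-1})/2$ has the same symbol and commutes with $J$, so its kernel has even dimension. The parity of this dimension depends only on the symbol \cite{AS}. Since $b_{0}=1$ and $b_{4}=0$, the number $b_{2}$ is odd.
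\end{proof}

For $B$ simply connected, we regard $w_{2}(B)$ and the classes $e\in H^{2}(B)$ as homomorphisms on $H_{2}(B)$. We call $e$ \textit{primitive} if it maps $H_{2}(B)$ onto $\Z$.

\begin{lemma}\label{barden}
Let $B$ be a closed simply connected $5$-manifold with $W_{3}(B)=0$, and let $e\in H^{2}(B)$ be primitive. Then $w_{2}(B)$ vanishes on the torsion subgroup of $H_{2}(B)$, which has the form $\Gamma\oplus\Gamma$. Up to diffeomorphism, $(B,e)$ is determined by the group $H_{2}(B)$ and by which of the following cases occurs:
\[
w_{2}(B)=0,\qquad w_{2}(B)=e\bmod2,\qquad w_{2}(B)\notin\{0,\ e\bmod2\}.
\]
\end{lemma}

\begin{proof}
We use two facts from Barden's classification \cite{Bar}. A torsion class has non-zero self-linking number exactly when $w_{2}$ does not vanish on it. Any isomorphism between the groups $H_{2}$ of two closed simply connected $5$-manifolds which preserves the linking form and $w_{2}$ is induced by a diffeomorphism.

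Here $w_{2}$ has an integral lift, so it vanishes on torsion classes. The linking form is thus alternating and non-singular. Hence the torsion subgroup has the form $\Gamma\oplus\Gamma$ and determines the linking form up to isomorphism. Finally, $H_{2}(B)$ modulo torsion has a basis in which $e$ is the first coordinate and $w_{2}$ is, according to the case, zero, the first coordinate or the second coordinate modulo $2$.
\end{proof}

\section{C.S.P.'s on simply connected $5$-manifolds}\label{constr}

We construct a flat surface bundle over a contact $3$-manifold, and then modify two of its blocks. The construction depends on a knot $K$ and on two auxiliary surfaces $D_{1}$, $D_{2}$. These will be used only in \S\ref{bundles}; on a first reading one may take the unknot and two discs.

\subsection{The base}

Let $F_{1}$, $F_{2}$ be copies of the compact oriented surface $F$ of genus one with connected boundary. Let $t_{i}$ denote both the loop $\partial F_{i}$ and a positive coordinate $\partial F_{i}\to S^{1}$. The boundary $N_{0}$ of $F_{1}\times F_{2}$ is the union of
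\[
N_{1}=\partial F_{1}\times F_{2}\qquad\text{and}\qquad N_{2}=F_{1}\times\partial F_{2}.
\]
We insert a collar $\partial F_{1}\times\partial F_{2}\times[0,1]$ between these pieces. From the collar we remove the product of $\partial F_{1}$ with an open disc, and we glue in the exterior $X_{K}$ of a knot $K\subset S^{3}$, sending the meridian to $t_{1}$ and the longitude to the boundary of the disc. We call the result $C$, and we put
\[
N=N_{1}\cup C\cup N_{2}.
\]

The usual degree one map from $X_{K}$ to the solid torus is a homology equivalence. It gives a map $N\to N_{0}\subset F_{1}\times F_{2}$, and it shows that $C$ is a homology cobordism between its boundary tori, preserving $t_{1}$ and $t_{2}$. Since $\pi_{1}(X_{K})$ is normally generated by the meridian,
\begin{equation}\label{normal}
\pi_{1}(N)\text{ is normally generated by }\pi_{1}(F_{1})\text{ and }\pi_{1}(F_{2}).
\end{equation}

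Let $d\beta_{i}$ be a positive area form on $F_{i}$. The forms $dt_{1}+\beta_{2}$ on $N_{1}$ and $dt_{2}+\beta_{1}$ on $N_{2}$ are positive contact forms whose kernels are trivial bundles. By Lemma \ref{ext} they extend to a contact form $\eta$ on $N$.

\subsection{The fiber and the holonomy}

Diffeomorphisms of surfaces with boundary will always be the identity near the boundary, and base points will lie on the boundary. We say that two diffeomorphisms $f$, $g$ of a surface $D$ \textit{kill} $\pi_{1}(D)$ if the quotient of $\pi_{1}(D)$ by the relations $f_{\ast}(p)=g_{\ast}(p)=p$, for all $p$, is trivial. The right Dehn twist along a curve $\mathbf{y}$ is denoted by $\tw_{\mathbf{y}}$.

Consider the torus $\R^{2}/\Z^{2}$ with coordinates $(x,s)$ and area form $dx\wedge ds$, and the circles $\xx=\{s=1/2\}$ and $\sss=\{x=1/2\}$.

\begin{lemma}\label{holonomy}
Let $c>0$ be a sufficiently small rational number. On the complement $P$ of a small open disc about the origin, there are area preserving diffeomorphisms $f$ and $g_{r}$, depending smoothly on $r\in[0,1]$, such that:
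\begin{enumerate}
\item $g_{0}$ is the identity and $f$ is isotopic to $\tw_{\xx}\tw_{\sss}$;
\item $\lambda_{r}=fg_{r}f^{-1}g_{r}^{-1}$ is the translation by $(rc,0)$ outside the disc of radius $1/8$ about the origin.
\end{enumerate}
Moreover $f$ and $g_{r}$ kill $\pi_{1}(P)$, and $f_{\ast}-1$ is invertible on $H_{1}(P)$.
\end{lemma}

\begin{proof}
The matrix $A$ of $\tw_{\xx}\tw_{\sss}$ on homology has trace $1$, so $\det(A-1)=1$. Let $\Delta$ be a small disc about the origin. Join the identity to $A$ in $SL_{2}(\R)$ and cut off the corresponding quadratic Hamiltonians. This gives an area preserving map $\psi$, supported in $\Delta$ and equal to $A$ near the origin. We put $f=A\psi^{-1}$.

Let $v=(A-1)^{-1}(c,0)$. Let $\psi_{r}$ be a Hamiltonian flow supported in $\Delta$ which, near the origin and for $r\in[0,1]$, is the translation by $rv$; it exists if $c$ is small. We put $g_{r}(p)=\psi_{r}^{-1}(p)+rv$.

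All the maps $f$, $g_{r}$ are the identity near the origin, so they restrict to a surface $P$ as in the statement. A mapping class of $P$ is determined by its action on $H_{1}(P)$ up to a power of the boundary twist (cf. \cite{FM}). Composing $f$ with an area preserving twist supported in $\Delta$, we obtain (1). The commutator of $A$ with the translation by $rv$ is the translation by $r(A-1)v$. This gives (2) if $\Delta$ and $c$ are small.

In the standard generators of $\pi_{1}(P)$, the twist $\tw_{\xx}$ fixes $\xx$ and multiplies $\sss$ by $\xx^{\pm1}$, and symmetrically for $\tw_{\sss}$. The relations $f_{\ast}(p)=p$ are equivalent to the relations $\tw_{\xx}(p)=\tw_{\sss}^{-1}(p)$. For $p=\sss$ and $p=\xx$ these give $\xx=1$ and $\sss=1$.
\end{proof}

For $i=1,2$, let $D_{i}$ be a compact oriented surface of genus $n_{i}\geq0$ with connected boundary. We fix an area form on $D_{i}$ and area preserving diffeomorphisms $\phi_{i}$, $\phi_{i}'$ satisfying:

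\begin{condition}\label{cond}
The maps $\phi_{i}$, $\phi_{i}'$ kill $\pi_{1}(D_{i})$, and their commutator acts on $H_{1}(D_{i})$ by an automorphism $\Phi$ with $\Phi+\Phi^{-1}=3$.
\end{condition}

Then $(\Phi-1)^{2}=\Phi$, so $\Phi-1$ is invertible. When $D_{i}$ is a disc we take both maps to be the identity.

Let $\Sigma$ be the closed surface obtained by attaching $D_{1}$, $D_{2}$ and two copies $P_{1}$, $P_{2}$ of $P$ to a sphere with four holes $R$. We extend the area forms to a form $\sigma$ on $\Sigma$ whose total area is an integer multiple of $c$.

Let $\gamma$, $\delta$ be standard generators of $\pi_{1}(F)$, represented by simple closed curves meeting once. We let the generators $\gamma$, $\delta$ of $\pi_{1}(F_{i})$ act by $f$, $g_{1}$ on $P_{i}$, by $\phi_{i}$, $\phi_{i}'$ on $D_{i}$, and trivially on the rest of $\Sigma$. We order $\gamma$, $\delta$ so that the flat $P_{i}$-bundle over $\partial F_{i}$ is the mapping torus of $\lambda_{1}$. The two actions have disjoint supports, so they commute and define an action $\rho$ of $\pi_{1}(N)$ through $\pi_{1}(F_{1}\times F_{2})$. Let $E\to N$ be its suspension.

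\subsection{The surgery}

The part of $E$ with fiber $P_{i}$ over $N_{i}$ is $P_{\lambda_{1}}\times F$, with the pair $(\sigma,dt+\beta)$. By Lemma \ref{torus}, applied to an annulus about $\sss$, it contains a block $T^{2}\times V$ with $V=I\times F$. The two blocks so obtained are disjoint.

Place $\gamma$ and $\delta$ in two different interior levels of $I\times F$. Let $V'$ be the result of Dehn surgery on these two curves, with the framings given by the levels. The Euler class of the contact structure of $V$ vanishes on $[\partial V]$, so by Lemma \ref{ext} there is a contact form on $V'$ equal to that of $V$ near the boundary. We apply Lemma \ref{replace} to both blocks. The result is \textit{a closed $5$-manifold $B$ with a \textup{C.S.P.} $(\omega,\eta)$ of type $(1,1)$}.

To study its topology we use a simpler model. Replace $g_{1}$ by $g_{r}$, and $ct$ by $rct$ in \eqref{iota}. We get a smooth family of bundles with embedded copies of $T^{2}\times V$, and all members of this family are diffeomorphic. Moreover, the change of coordinate from $t$ to $t'$ is isotopic to the identity of $T^{2}\times V$. Hence, as a smooth manifold, $B$ has the following description: \textit{take $r=0$, so that the part of $E$ with fiber $P_{i}$ over $N_{i}$ is $S^{1}\times P\times F$, and replace this part by $S^{1}\times Q$}. Here $Q$ is the $4$-manifold obtained from $P\times F$ by replacing the neighborhood $\sss\times V$ of $\sss\times F$ by $\sss\times V'$.

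We will also need the periods of $\omega$ on some tori of this model. The torus $\sss\times t_{i}$ corresponds to the torus $T^{2}$ of a block. The circle $\xx$ is invariant under all $\lambda_{r}$, so $\xx\times t_{i}$ corresponds to the mapping torus of $\lambda_{1}|_{\xx}$. Thus, for the circles $\xx,\sss\subset P_{i}$,
\begin{equation}\label{periods}
\int_{\sss\times t_{i}}\omega=\pm c,\qquad\int_{\xx\times t_{i}}\omega=0.
\end{equation}

\begin{lemma}\label{Q}
The manifold $Q$, whose boundary is that of $P\times F$, has the following properties:
\begin{enumerate}
\item $\pi_{1}(P)\to\pi_{1}(Q)$ is onto, and $H_{1}(P)\to H_{1}(Q)$ is an isomorphism;
\item for $p\in\partial P$, the loops of $\{p\}\times F$ are contractible in $Q$;
\item $H_{2}(\partial P\times F)\to H_{2}(Q)$ is an isomorphism;
\item $H_{2}(P\times\partial F)\to H_{2}(Q)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
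Let $Y$ be the result of the two surgeries in $S^{1}_{x}\times F$. Each surgery compresses a level $F$ to a disc. These two discs cut $Y$ into two pieces. Each piece is the product of $F$ with an interval, with one $2$-handle attached along $\gamma$ on one side and another along $\delta$ on the other side. The $2$-handles cancel the two $1$-handles of the product, so both pieces are balls. Hence $Y$ is a solid torus with meridian $\partial F$.

The manifold $Q$ is the complement in $\widehat{Q}=S^{1}_{s}\times Y$ of a tubular neighborhood of the surface $F_{0}=\{x=s=0\}\times F$. This surface does not separate the slice $\{s=0\}\times Y$. So $\widehat{Q}-F_{0}$ contains a connected two-sided hypersurface whose complement is the product of $Y$ with an interval. Its fundamental group is therefore generated by $\pi_{1}(Y)$ and one loop crossing the hypersurface once, that is, by $\xx$ and $\sss$.

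The surface $\{p\}\times F$ is isotopic to a level $\{x\}\times F$ in a slice $\{s\}\times Y$ with $s\neq0$. This level misses a meridian disc of $Y$, which gives (2).

Since $H_{3}(\widehat{Q})=0$, the sequence of the pair $(\widehat{Q},Q)$ reads
\[
0\to H_{1}(F)\to H_{2}(Q)\to H_{2}(\widehat{Q})\to H_{0}(F)\to H_{1}(Q)\to H_{1}(\widehat{Q})\to0.
\]
The map $H_{1}(F)\to H_{2}(Q)$ is the product with $\partial P$. The group $H_{2}(\widehat{Q})\cong\Z$ is generated by a torus meeting $F_{0}$ once, so it maps isomorphically to $H_{0}(F)$. This proves (3) and completes (1).

Finally, $\xx\times\partial F$ bounds the slice $\{s=1/2\}\times Y$, and $\sss\times\partial F$ is homologous to the boundary of $\{x=1/4\}\times F$. This proves (4).
\end{proof}

\subsection{Fundamental group and homology}

\begin{proposition}\label{pi1}
The manifold $B$ is simply connected.
\end{proposition}

\begin{proof}
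The manifold $B$ is the union of $R\times N$, of the $D_{i}$-bundles over $N$, of the $P_{i}$-bundles over the closure of $N-N_{i}$, and of the two pieces $S^{1}\times Q$. In this order, each piece meets the union of the preceding ones in a connected set. By van Kampen's theorem and Lemma \ref{Q}(1), the group $\pi_{1}(B)$ is generated by the loops of a fiber $\Sigma$ over a point of $C$ and those of a section $\{p\}\times N$, $p\in R$.

By Lemma \ref{Q}(2), the groups $\pi_{1}(F_{2})$ and $\pi_{1}(F_{1})$ have trivial image. By \eqref{normal}, so has $\pi_{1}(N)$.

The bundle with fiber $P_{1}$ over $F_{1}\subset N_{2}$ is not affected by the surgery. In its fundamental group, conjugation by $\gamma$ and $\delta$ acts on $\pi_{1}(P_{1})$ by the holonomy. Since $\gamma$ and $\delta$ are trivial in $\pi_{1}(B)$, and the holonomy kills $\pi_{1}(P_{1})$, this group has trivial image. The same argument applies to $P_{2}$, $D_{1}$ and $D_{2}$, and these four subsurfaces generate $\pi_{1}(\Sigma)$.
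\end{proof}

We write $B_{0}$ for the manifold $B$ obtained when $D_{1}$ and $D_{2}$ are discs.

\begin{theorem}\label{five}
For every knot $K$, the group $H_{2}(B_{0})$ is freely generated by $\Sigma$ and the four tori of \eqref{periods}. The manifold $B_{0}$ is diffeomorphic to $\#_{5}(S^{2}\times S^{3})$, and $[\omega]/c$ is a primitive integral class.
\end{theorem}

\begin{proof}
In the model $r=0$, the holonomy over $C$ is trivial. Hence
\[
B_{0}=(\partial F_{1}\times X)\cup(\Sigma\times C)\cup(\partial F_{2}\times X'),
\]
where $X$ and $X'$ are $4$-manifolds which correspond to each other under exchange of the indices. We have $X=Q\cup Q'$, where $Q$ is built from $P_{1}\times F_{2}$ and $Q'$ is the $P_{2}$-bundle over $F_{2}$ with holonomy $(f,\mathrm{id})$. These two pieces meet along $\partial P\times F_{2}$.

\smallskip

\noindent\textit{First step: the homology of $X$.} The local system $H_{1}(P_{2})$ on $F_{2}$ extends to the closed torus, where it is acyclic because $f_{\ast}-1$ is invertible. It follows that $H_{1}(Q')=H_{1}(F_{2})$ and
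\[
H_{2}(Q')=H_{1}\big(F_{2};H_{1}(P_{2})\big)\cong H_{1}(P_{2})\otimes t_{2},
\]
the isomorphism being induced by the inclusion of $P_{2}\times\partial F_{2}$. By Lemma \ref{Q}, the map $H_{1}(\partial P\times F_{2})\to H_{1}(Q)\oplus H_{1}(Q')$ has image $H_{1}(Q')$ and kernel generated by $\partial P$, while $H_{2}(\partial P\times F_{2})$ maps isomorphically to $H_{2}(Q)$. The Mayer--Vietoris sequence gives
\[
H_{1}(X)=H_{1}(P_{1}),\qquad H_{2}(X)=\Z[\Sigma]\oplus\big(H_{1}(P_{2})\otimes t_{2}\big).
\]
The classes $t_{2}$, $H_{1}(P_{2})$ and $H_{1}(P_{1})\otimes t_{2}$ vanish in $X$.

\smallskip

\noindent\textit{Second step: the homology of $B_{0}$.} The manifold $\Sigma\times C$ has the homology of $\Sigma\times T^{2}$. We write $H_{2}(\Sigma\times T^{2})=H\oplus H'$, where
\begin{align*}
H&=\Z[\Sigma]\oplus\big(H_{1}(P_{1})\otimes t_{1}\big)\oplus\big(H_{1}(P_{2})\otimes t_{2}\big),\\
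H'&=\Z[t_{1}\times t_{2}]\oplus\big(H_{1}(P_{1})\otimes t_{2}\big)\oplus\big(H_{1}(P_{2})\otimes t_{1}\big).
\end{align*}
By the first step, the inclusion of $\Sigma\times T^{2}$ in $\partial F_{1}\times X$ sends $H'$ to zero and $H$ isomorphically onto the second homology group. The same holds for $\partial F_{2}\times X'$. In degree one, the two inclusions induce the projections onto the complementary summands $H_{1}(P_{1})\oplus\Z t_{1}$ and $H_{1}(P_{2})\oplus\Z t_{2}$. The Mayer--Vietoris sequence now gives $H_{2}(B_{0})\cong H$.

\smallskip

\noindent\textit{Last step.} The generators of $H$ are oriented surfaces with trivial normal bundle, so $w_{2}(B_{0})=0$. The class $[\omega]/c$ is primitive by \eqref{periods} and by the choice of the area of $\Sigma$. We conclude by Proposition \ref{pi1} and Lemma \ref{barden}.
\end{proof}

\section{C.P.'s with prescribed fundamental group}

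\begin{proposition}\label{cap}
For all $h,k\geq1$ there is a closed simply connected manifold $M_{h,k}$ with a \textup{C.P.} of type $(h,k)$ containing a block $L\times D^{2k+1}$ with $\theta=0$, where $L$ is connected and $\pi_{1}(L)$ surjects onto $\Z$.
\end{proposition}

\begin{proof}
\noindent\textit{First step.} We construct a C.S.P. of type $(1,k)$, with $[\omega]$ rational, on a closed simply connected manifold $B^{2k+3}$. For $k=1$ we take $B_{0}$.

Let $k\geq2$. In \S\ref{constr}, take for $K$ the unknot and for $D_{i}$ discs. Let $\beta_{0}$ be the standard Liouville form of a disc $D^{2k-2}\subset S^{2k-2}$. The stable complex structure of the contact form $\eta+\beta_{0}$ on $N\times D^{2k-2}$ is pulled back from $N$. By Lemma \ref{ext}, this form extends to a contact form on $N\times S^{2k-2}$. Let $\widehat{E}$ be the suspension of $\rho$ over this manifold.

Lemma \ref{torus} gives two disjoint blocks $T^{2}\times V$ in $\widehat{E}$, with $V=I\times F\times D^{2k-2}$. Since $V$ retracts onto a graph, its stable complex structure comes from a stable framing. Let $V'$ be obtained by surgery on two disjoint circles representing $\gamma$ and $\delta$, with normal framings chosen so that the stable framing extends. By Lemmas \ref{ext} and \ref{replace}, replacing $V$ by $V'$ in both blocks gives a manifold $B^{2k+3}$ with a C.S.P. Its fundamental group is the quotient of $\pi_{1}(\widehat{E})$ by the normal closure of $\pi_{1}(F_{1})$ and $\pi_{1}(F_{2})$. As in Proposition \ref{pi1}, this quotient is trivial.

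The four circles are independent in $H_{1}(\widehat{E};\mathbb{Q})$. By the Mayer--Vietoris sequence, $H_{2}(B^{2k+3};\mathbb{Q})$ is generated by cycles which avoid the surgeries. So it suffices to show that $[\omega]$ is rational on $\widehat{E}$. This class is pulled back from the flat $\Sigma$-bundle over $F_{1}\times F_{2}$. The second homology of that bundle is generated by $\Sigma$, by the cycles of a constant section, and by the groups
\[
H_{1}\big(F_{1}\times F_{2};H_{1}(P_{i})\big)=H_{1}\big(F_{i};H_{1}(P_{i})\big)\cong H_{1}(P_{i})\otimes t_{i}.
\]
By \eqref{periods}, all periods are rational.

\smallskip

\noindent\textit{Second step.} On $B^{2k+3}\times\mathbb{C}P^{h-1}$, add to $\omega$ an integral symplectic form of $\mathbb{C}P^{h-1}$, and multiply the sum by a constant so that its class is primitive. We get a C.S.P. of type $(h,k)$. Let $M_{h,k}$ be the circle bundle given by Proposition \ref{BW}. It is simply connected, because the base is simply connected and the Euler class is primitive.

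Take a small ball $D^{2k+1}$ in the base of the suspension, over which no surgery takes place. The corresponding part of $M_{h,k}$ is a circle bundle over $\Sigma\times\mathbb{C}P^{h-1}\times D^{2k+1}$ whose curvature is pulled back from $\Sigma\times\mathbb{C}P^{h-1}$. Parallel transport along the radii of the ball identifies it with a block $L\times D^{2k+1}$ with $\theta=0$. Finally, $\pi_{1}(L)$ surjects onto $\pi_{1}(\Sigma)$.
\end{proof}

\begin{theorem}\label{groups}
Let $G$ be a finitely presented group and let $h,k\geq1$. There is a closed connected manifold $M$ with $\pi_{1}(M)\cong G$ and a \textup{C.P.} of type $(h,k)$ on $M$ having a compact characteristic leaf $L$ such that $\pi_{1}(L)$ is infinite and $\pi_{1}(L)\to\pi_{1}(M)$ is trivial. In particular, the lift of the pair to the universal cover is not a product \textup{C.P.}
\end{theorem}

\begin{proof}
Let $(L,\alpha)$ be the contact manifold of Proposition \ref{cap}, and let $\varphi:L\to S^{1}$ be a smooth map which is onto on fundamental groups. Present $G$ with $m\geq1$ generators and relators $r_{1},\dots,r_{l}$. In the contact manifold $Y=\#_{m}(S^{1}\times S^{2k})$, represent the relators by disjoint embedded circles transverse to the contact structure. By the neighborhood theorem for such circles (cf. \cite{Ge}), there is a contact form $\zeta$ on $Y$ which equals $dz+\beta_{0}$ on disjoint thin tubes $S^{1}\times D^{2k}$ about them. Here $z\in S^{1}$ and $\beta_{0}$ is the standard Liouville form.

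Let $\chi$ be a compactly supported function in the interior of $D^{2k}$, equal to $1$ near the center. On $L\times Y$ we put
\[
\eta=dz+\beta_{0}-\chi\,d\varphi\quad\text{over the tubes},\qquad\eta=\zeta\quad\text{elsewhere}.
\]
Since $d\beta_{0}^{k}\wedge d\chi=0$, we have $d\eta^{k+1}=0$. Since $\alpha\wedge d\alpha^{h}\wedge d\varphi=0$, the pair $(\alpha,\eta)$ has the same volume form as the product pair. It is therefore a C.P.

Where $\chi=1$ we have $\eta=d(z-\varphi)+\beta_{0}$. Hence, in each tube, the graph $\{z=\varphi\}$ over the center of $D^{2k}$ is the core of a block $L\times D^{2k+1}$ with $\theta=0$. We take one more such block over a ball outside the tubes.

To each of these $l+1$ blocks we assign a copy of $M_{h,k}$. The block and its partner in $M_{h,k}$ form together a block $L\times V$, where $V$ is the disjoint union of two balls. Using Lemma \ref{replace}, we replace $V$ by the contact connected sum of these balls (cf. \cite{Ge}). Let $M$ be the resulting manifold.

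The cores have codimension $2k+1\geq3$, so removing them does not change fundamental groups. By van Kampen's theorem, $\pi_{1}(M)$ is the quotient of $\pi_{1}(L)\times\pi_{1}(Y)$ by the normal closure of $\pi_{1}(L)$ and of the elements $\big(p,r_{j}^{\varphi_{\ast}(p)}\big)$, $p\in\pi_{1}(L)$. This quotient is $G$, and a leaf $L\times\{y\}$ outside the tubes and the blocks has the required properties. It lifts to a leaf of the universal cover which is not simply connected, and a simply connected product has no such leaf.
\end{proof}

\section{Existence of C.P.'s on principal circle bundles $(M^{6},B^{5},S^{1})$}\label{bundles}

We return to the manifolds $B$ of \S\ref{constr}. We shall choose $K$ and the $D_{i}$ so as to realize the invariants of Lemma \ref{barden}.

\subsection{The second homology group}

Let $Y_{i}\subset B$ be the flat $D_{i}$-bundle over a copy of $F_{i}$ in $N$.

\begin{lemma}\label{homology}
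Let $n_{1}=1$, and let $\Gamma$ be a finite abelian group. For a suitable knot $K$, depending only on $\Gamma$, we have
\[
H_{2}(B)=H\oplus H_{2}(Y_{1})\oplus H_{2}(Y_{2})\oplus\Gamma\oplus\Gamma,
\]
where $H$ is freely generated by $\Sigma$ and the four tori of \eqref{periods}, and $H_{2}(Y_{i})$ is free of rank $2n_{i}$.
\end{lemma}

\begin{proof}
Collapsing each $D_{i}$ to a disc gives a map $B\to B_{0}$ of degree one. It is onto in homology, and by Theorem \ref{five} it sends $H$ isomorphically onto $H_{2}(B_{0})$. By excision, its kernel in degree two is the sum of the kernels for the projections of the two $D_{i}$-bundles onto $N$. These bundles have sections, so the kernels are the groups $H_{1}(N;\mathcal{E}_{i})$, where $\mathcal{E}_{i}$ is the local system $H_{1}(D_{i})$.

The loop $t_{1}$ acts on $\mathcal{E}_{1}$ by $\Phi^{\pm1}$, and $\Phi-1$ is invertible. Hence $\mathcal{E}_{1}$ is acyclic on every piece of $N$ which is a product with $\partial F_{1}$. This applies to the closure of $N-(N_{2}\cup X_{K})$ and to its boundary tori. Therefore
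\[
H_{1}(N;\mathcal{E}_{1})=H_{1}(F_{1}\times\partial F_{2};\mathcal{E}_{1})\oplus H_{1}(X_{K};\mathcal{E}_{1}).
\]
Since $H_{0}(F_{1};\mathcal{E}_{1})=0$, the first summand is $H_{1}(F_{1};\mathcal{E}_{1})=H_{2}(Y_{1})$. It is free of rank $2n_{1}$, because $F_{1}$ retracts onto a graph of Euler characteristic $-1$.

Let $\Lambda=\Z[\tau^{\pm1}]$ and let $\mathcal{A}$ be the Alexander module of $K$. The groups $\mathrm{Tor}^{\Lambda}_{\ast}(\Z,\mathcal{E}_{1})$ vanish, so the second summand is $\mathcal{A}\otimes_{\Lambda}\mathcal{E}_{1}$. For every $m\geq1$ there is a twist knot with
\[
\mathcal{A}=\Lambda/\big(1+m(\tau-2+\tau^{-1})\big),
\]
and $\mathcal{A}$ is additive under connected sum (cf. \cite{Ro}). On $\mathcal{E}_{1}\cong\Z^{2}$ this polynomial acts as multiplication by $m+1$. So the twist knot contributes $(\Z/(m+1))^{2}$, and a suitable connected sum of twist knots contributes $\Gamma\oplus\Gamma$.

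The system $\mathcal{E}_{2}$ is constant on $X_{K}$, so $H_{1}(N;\mathcal{E}_{2})=H_{1}(N_{0};\mathcal{E}_{2})$. The same computation, with the indices exchanged and without a knot, shows that this group is $H_{2}(Y_{2})$ and is free of rank $2n_{2}$.
\end{proof}

\subsection{The second Stiefel--Whitney class}

\begin{lemma}\label{spin}
For all $n_{1}$, $n_{2}$, Condition \ref{cond} can be satisfied so that $B$ is spin. If $n_{2}\geq2$, it can also be satisfied so that $B$ is not spin.
\end{lemma}

\begin{proof}
Write $D_{i}$ as a boundary sum of punctured tori, with standard curves $\xx_{j}$, $\sss_{j}$. Using area preserving twists in thin annuli, we put
\[
\phi_{i}=\prod_{j}\tw_{\xx_{j}},\qquad\phi_{i}'=\prod_{j}\tw_{\sss_{j}}.
\]
The relations given by $\phi_{i}'$ kill the $\sss_{j}$, and those given by $\phi_{i}$ kill the $\xx_{j}$. On the homology of each punctured torus, the commutator is
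\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\1&2\end{pmatrix},
\]
which has trace $3$. Thus Condition \ref{cond} holds.

Spin structures on $D_{i}$ correspond to quadratic refinements $q$ of the intersection form modulo $2$ (cf. \cite{Jo}). The twist along a non-separating curve $\mathbf{y}$ preserves $q$ if and only if $q(\mathbf{y})=1$. So the structure with $q(\xx_{j})=q(\sss_{j})=1$ is invariant under the holonomy. Each holonomy map has a unique lift to the spin bundle which is the identity over $\partial D_{i}$. We obtain a spin structure along the fibers of the $D_{i}$-bundle over $N$. On $\partial D_{i}\times N$ it is pulled back from the bounding structure of the circle, just as when $D_{i}$ is a disc. We combine it with the spin structure induced on $N$ by that of $B_{0}$. The result agrees along $\partial D_{i}\times N$ with the spin structure of $B_{0}$, and so $B$ is spin.

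Now let $n_{2}\geq2$. Let $\mathbf{y}\subset D_{2}$ be a curve, disjoint from the support of $\phi_{2}'$, which bounds a pair of pants with $\sss_{1}$ and $\sss_{2}$. We replace $\phi_{2}$ by $\phi_{2}\tw_{\mathbf{y}}$. This does not change the commutator. The new maps still kill $\pi_{1}(D_{2})$: once the $\sss_{j}$ are killed so is $\mathbf{y}$, and the relations $\phi_{2}(p)=\tw_{\mathbf{y}}^{-1}(p)$ become $\phi_{2}(p)=p$.

Since $\Phi-1$ is invertible, $q$ is the only spin structure invariant under the commutator. But $q(\mathbf{y})=0$, so $\phi_{2}\tw_{\mathbf{y}}$ does not preserve $q$. A spin structure on $B$ would induce an invariant one on $D_{2}$. Hence $B$ is not spin.
\end{proof}

\subsection{The class of $\omega$}

We adjust the periods by means of the flux, as in \cite{KM}.

\begin{lemma}\label{flux}
After changing $\phi_{i}$ and $\phi_{i}'$ by area preserving isotopies, the restriction of $[\omega]$ to $Y_{i}$ is any prescribed class in $H^{2}(Y_{i};\R)$.
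\end{lemma}

\begin{proof}
The manifold $Y_{i}$ retracts onto the union of the mapping tori of $\phi_{i}$ and $\phi_{i}'$ along a common fiber. Let $\nu$ be a closed Pfaffian form with compact support in the interior of $D_{i}$. Compose one of the two monodromies with the time one map of the vector field $\sigma$-dual to $\nu$. The flow identifies the new mapping torus with the old one, and $\omega$ becomes $\omega\pm\nu\wedge\chi(t)\,dt$, where $\chi$ has integral $1$ and vanishes near the common fiber.

As $\partial D_{i}$ is connected, the forms $\nu$ represent all of $H^{1}(D_{i};\R)$. As $H^{2}(D_{i};\R)=0$, the Mayer--Vietoris sequence shows that the forms $\nu\wedge\chi(t)\,dt$ on the two mapping tori span $H^{2}(Y_{i};\R)$.
\end{proof}

These isotopies affect neither Condition \ref{cond}, nor the diffeomorphism type of $B$, nor the periods of $\omega$ on $H$.

\subsection{Existence theorems}

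\begin{theorem}\label{csp}
Let $B'$ be a closed simply connected $5$-manifold. Suppose that $b_{2}(B')\geq11$, or that $B'$ is spin and $b_{2}(B')\geq7$. Then $B'$ carries a \textup{C.S.P.} $(\omega,\eta)$ of type $(1,1)$ if and only if $W_{3}(B')=0$ and $b_{2}(B')$ is odd. In that case, $[\omega]$ can be any non-zero rational class.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{obstr}. Suppose that they hold. After scaling, we may assume that the prescribed class $e'$ is primitive. By Lemma \ref{barden}, the torsion subgroup of $H_{2}(B')$ has the form $\Gamma\oplus\Gamma$.

We take $n_{1}=1$ and $n_{2}=(b_{2}(B')-7)/2$, so that $n_{2}\geq2$ if $B'$ is not spin. By Proposition \ref{pi1} and Lemmas \ref{homology} and \ref{spin}, the construction of \S\ref{constr} gives a simply connected manifold $B$ with $H_{2}(B)\cong H_{2}(B')$, which is spin exactly when $B'$ is. It carries a C.S.P., so $W_{3}(B)=0$.

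The class $w_{2}(B)$ vanishes on the torsion subgroup. It also vanishes on $H$, whose generators are oriented surfaces with trivial normal bundle. Thus it is determined by its restriction $w$ to the free group $U=H_{2}(Y_{1})\oplus H_{2}(Y_{2})$, which has rank at least two. We can therefore choose a surjection $\kappa:U\to\Z$ such that
\[
\kappa\bmod2=w\quad\text{if and only if}\quad e'\bmod2=w_{2}(B').
\]

Multiply $\omega$ by $2/c$. Its periods on $H$ are then even integers. By Lemma \ref{flux} we may arrange that $[\omega]$ restricts to $\kappa$ on $U$. Now $e=[\omega]$ is a primitive integral class, and $(B,e)$ and $(B',e')$ fall into the same case of Lemma \ref{barden}. They are therefore diffeomorphic.
\end{proof}

\begin{theorem}\label{main}
Let $(M^{6},B^{5},S^{1})$ be a principal bundle whose total space is closed and simply connected. Suppose that $b_{2}(M)\geq10$, or that $B$ is spin and $b_{2}(M)\geq6$. The following are equivalent:
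\begin{enumerate}
\item $M$ carries a regular \textup{C.P.};
\item $TB$ is the sum of a trivial line bundle and two oriented plane bundles;
\item $W_{3}(B)=0$ and $b_{2}(M)$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
By the homotopy sequence of the bundle, $B$ is simply connected, the Euler class is primitive, and $b_{2}(B)=b_{2}(M)+1$. Every closed Pfaffian form on $M$ has a zero, so any C.P. on $M$ is of type $(1,1)$. Hence (1) implies (2) by Proposition \ref{BW} and \eqref{split}, and (2) implies (3) by Proposition \ref{obstr}. Finally, (3) implies (1) by Theorem \ref{csp} and Proposition \ref{BW}.
\end{proof}

\begin{corollary}
For every even $r\geq4$, the manifold
\[
\#_{r}(S^{2}\times S^{4})\,\#_{r+1}(S^{3}\times S^{3})
\]
carries a \textup{C.P.} of type $(1,1)$.
\end{corollary}

\begin{proof}
By Theorems \ref{five} and \ref{csp}, the manifold $B=\#_{r+1}(S^{2}\times S^{3})$ carries a C.S.P. with $[\omega]$ primitive. The corresponding circle bundle $M$ carries a C.P., and it is simply connected and spin. By the Gysin sequence its cohomology is torsion free, with $b_{2}=r$ and $b_{3}=2r+2$, and $H^{2}(M)$ comes from $B$. Since $H^{4}(B)=0$, both $p_{1}(M)$ and all products of classes of degree two vanish. By Wall's classification \cite{Wa}, these invariants determine $M$ up to diffeomorphism.
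\end{proof}

\begin{remark}
We do not know whether the lower bounds on $b_{2}$ can be removed. In particular, our construction does not decide whether $S^{3}\times S^{3}$ carries a C.P. which is not a product. Note also that Theorem \ref{main} does not prescribe the homotopy class of the splitting \eqref{split}, and that its parity condition concerns regular pairs only.
\end{remark}

\end{document}
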